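\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title{Central limit theorem for random walk in degenerate divergence-free
random environment: a short proof by averaging over the starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of T\'oth's central limit theorem (2026) for random
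walks in divergence-free random environments with degenerate jump rates, under
the same assumptions. Harmonic coordinates are obtained from the Riesz
representation theorem. The corrector is then shown to be negligible by
starting the walk uniformly in a box and using that its transition matrix is
doubly stochastic. The proof needs no Kipnis--Varadhan theory, no sector
condition and no heat kernel estimate.
\end{abstract}

\section{Introduction}

Kozma and T\'oth \cite{KT17} proved the central limit theorem, in probability
with respect to the environment, for strongly elliptic doubly stochastic walks
under the $\mathcal H_{-1}$ condition. T\'oth \cite{T24,T26} removed the use of
Nash's inequality and, in \cite{T26}, replaced strong ellipticity by
integrability of the inverse conductances. These works use the non-reversible
Kipnis--Varadhan theorem. Their main task is to show that the unbounded operator
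$S^{-1/2}AS^{-1/2}$, built from the symmetric and antisymmetric parts of the
generator, is essentially skew-self-adjoint.

This task can be avoided, for two reasons.
\begin{enumerate}[$\circ$]
\item
The operator theory is not needed for the \emph{existence} of a corrector of
finite energy. Existence follows from a few lines of Hilbert space geometry.
\item
\emph{Any} such corrector is negligible along the walk. Its annealed increment
does not depend on where the walk starts, so we may start uniformly in a box
$B$. By double stochasticity the law of the walk is then bounded by $1/|B|$ at
all times. This trivial bound does the job of a heat kernel estimate.
\end{enumerate}

\subsection{Preliminaries}

The setting is that of \cite{T26}. The group $\ZZ^d$ acts ergodically on a
probability space $(\Omega,\cF,\pi)$ by measure preserving maps $\tau_x$. We
write $\cL_p=L^p(\Omega,\pi)$ and $\cN=\{k\in\ZZ^d:|k|=1\}$. Sums over $k$ and
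$l$ run over $\cN$, and identities between functions on $\Omega$ hold
$\pi$-a.s.

We are given jump rates $p_k:\Omega\to[0,\infty)$, $k\in\cN$. Define the
reversed rates, the conductances and the flow by
\[
p^*_k(\omega):=p_{-k}(\tau_k\omega),\qquad
s_k:=\frac{p_k+p_k^*}2,\qquad
b_k:=\frac{p_k-p_k^*}2 .
\]
The rates are assumed to be bistochastic,
\begin{equation}\label{bistoch}
\sum_kp_k=\sum_kp^*_k ,
\end{equation}
and the flow is assumed to come from a stream tensor $h$:
\begin{equation}\label{stream}
b_k=\sum_lh_{k,l},\qquad
h_{k,l}(\omega)=-h_{-k,l}(\tau_k\omega)=-h_{k,-l}(\tau_l\omega)
=-h_{l,k}(\omega).
\end{equation}

Under the quenched law $\bP_\omega$, the right-continuous walk $X$ starts at $0$
and jumps from $x$ to $x+k$ at rate $p_k(\tau_x\omega)$. Its transition
probabilities are $P^\omega_t(x,y)$, and $\eta_t:=\tau_{X(t)}\omega$ is the
environment seen from the walker. The annealed law $\bP$ is the joint law of
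$(\omega,X)$ when $\omega$ has law $\pi$. A star marks the same objects for the
rates $p^*$.

\subsection{Integrability conditions on the jump rates}

We assume $s_k>0$ throughout. The three conditions of \cite{T26} are that, for
all $k,l\in\cN$,
\begin{align}
s_k&\in\cL_1, \label{A1}\\
s_k^{-1}&\in\cL_1, \label{A2}\\
s_l^{-1}h_{k,l}^2&\in\cL_1. \label{A3}
\end{align}
Condition \eqref{A1} is in force everywhere below. The other two are mentioned
where they are used.

\subsection{The CLT}

\begin{theorem}[CLT; the main theorem of \cite{T26}]\label{thm:main}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. There is a decomposition
$X(t)=Y(t)+Z(t)$ with the following properties.
\begin{enumerate}[(i)]
\item
For $\pi$-a.e.\ $\omega$, $Y$ is a square integrable martingale under
$\bP_\omega$. Its increments are stationary and ergodic under $\bP$. For
$\pi$-a.e.\ $\omega$, as $N\to\infty$,
\[
N^{-1/2}Y(N\cdot)\Rightarrow W_\sigma(\cdot)
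\qquad\text{in $D([0,1])$ under $\bP_\omega$},
\]
where $W_\sigma$ is a Brownian motion with a deterministic, finite and
non-degenerate covariance matrix $\sigma^2$.
\item
For all $t\ge0$ and $\delta>0$,
$\ \bP\big(N^{-1/2}|Z(Nt)|>\delta\big)\to0$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
Corollary \ref{cor:bonus} adds that the convergence in (ii) holds in mean
square, and in probability uniformly in $t\in[0,1]$. The latter gives the
invariance principle for $X$ itself, in probability with respect to the
environment.

\subsection{Related earlier works}

The closest works are \cite{KT17,T24,T26}, which rest on the relaxed sector
condition of \cite{HTV12}. No result of these papers is used here. The
reversible case $b=0$ goes back to \cite{KV86,DFGW89}. Diffusions with a square
integrable stream matrix are treated in \cite{O88,KLO12,F20}. Quenched theorems
for non-reversible walks, under stronger or different hypotheses, are proved in
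\cite{T18,DSW24}.

Most of our ingredients are classical. Harmonic coordinates for random walks are
due to Kozlov \cite{K85}. Our construction of them is the proof of J.-L.~Lions'
variant of the Lax--Milgram lemma \cite[Ch.~III]{L61}. The diffusive bound is
the forward--backward martingale argument of Lyons and Zheng \cite{LZ88}; see
\cite{SVY00,KLO12} for its non-reversible form. Sublinearity of the corrector in
the mean and the lower bound on $\sigma^2$ are standard for conductance models,
see \cite{B11}.

The usual way to pass from sublinearity on average to sublinearity along the
walk is a heat kernel upper bound, as in \cite{SS04,BB07,T18}. We replace it by
Lemma \ref{lem:average}. Averaging over starting points is itself a familiar
device in homogenization and in mass transport arguments. Our contribution is
the observation that, combined with Lions' lemma, it proves Theorem
\ref{thm:main} directly.

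\subsection{Blueprint of the proof and structure of the paper}

Section \ref{s:fields} introduces one Hilbert space and recalls two standard
facts about the walk. Section \ref{s:bound} shows that $\bE|X(t)|^2\le Ct$. In
Section \ref{s:proof} we construct a corrector $\chi$ for which
$Y(t)=X(t)+\chi(X(t),\omega)$ is a martingale, and prove
\[
\sup_{t\geq0}\bE\big(|\chi(X(t),\omega)|\,\one(|X(t)|_\infty\le R)\big)=o(R).
\]
Taking $R$ to be a large multiple of $\sqrt t$ finishes the proof. The two
standard facts are proved in the Appendix, so that the only outside results used
are Birkhoff's theorem, the martingale invariance principle and textbook
material.

\section{Edge fields and martingales}\label{s:fields}

\subsection{The space of edge fields}

Let $\cV$ be the Hilbert space of families $u=(u_k)_{k\in\cN}$ of measurable
maps $u_k:\Omega\to\RR^d$ with $u_{-k}(\tau_k\omega)=-u_k(\omega)$ and
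$\norm u<\infty$, where
\[
\sprod uv:=\sum_k\int s_k\,u_k\cdot v_k\,d\pi,\qquad \norm u^2:=\sprod uu .
\]
By \eqref{A1}, $\cV$ contains the field $\iota_k:=k$, and also the gradient
$\nabla_kg:=g\circ\tau_k-g$ of every bounded measurable $g:\Omega\to\RR^d$. Let
$\cK\subset\cV$ be the closure of the space of these gradients.

The edge reversal $(k,\omega)\mapsto(-k,\tau_k\omega)$ preserves the product of
counting measure and $\pi$. It exchanges $p$ and $p^*$, fixes $s$, and changes
the sign of every $u\in\cV$. Hence, for $u\in\cV$ and bounded $g$,
\begin{align}
\sum_k\int p_k\,u_k\otimes u_k\,d\pi
&=\sum_k\int s_k\,u_k\otimes u_k\,d\pi=:\Sigma(u), \label{cov}\\
-2\int g\cdot\sum_ks_ku_k\,d\pi&=\sprod{\nabla g}{u}, \label{parts}\\
-2\int g\cdot\sum_kp_k\nabla_kg\,d\pi&=\norm{\nabla g}^2. \label{energy}
\end{align}
For \eqref{cov} and \eqref{parts}, average the left side with its image under
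edge reversal. For \eqref{energy}, write
$-2g\cdot\nabla_kg=|\nabla_kg|^2-\nabla_k|g|^2$, apply \eqref{cov} to the first
term, and note that
$\sum_k\int p_k\nabla_k|g|^2\,d\pi=\int|g|^2\sum_k(p_k^*-p_k)\,d\pi=0$ by
\eqref{bistoch}.

The stream tensor is used only to define the field
\[
a_k:=k+s_k^{-1}\sum_l h_{l,k}\,l .
\]
By \eqref{stream} we have $a_{-k}(\tau_k\omega)=-a_k(\omega)$, so \eqref{A1} and
\eqref{A3} give $a\in\cV$. Since $\sum_kh_{l,k}=b_l$, the local drift of the
walk is
\begin{equation}\label{drift}
\sum_kp_k\,k=\sum_ks_k\,a_k .
\end{equation}

\subsection{Two standard facts}

\begin{lemma}[Stationarity and time reversal]\label{lem:reversal}
Assume \eqref{A1}.
\begin{enumerate}[(i)]
\item
For $\pi$-a.e.\ $\omega$ the walk does not explode, and every row and every
column of $P_t^\omega$ sums to $1$.
\item
Fix $T>0$ and let $\hat X(t):=X((T-t)-)-X(T)$ for $0\le t\le T$, with
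$X(0-):=0$. The law of $(\eta_T,\hat X)$ under $\bP$ is the law of
$(\omega,X|_{[0,T]})$ under $\bP^*$.
\item
The time shifts $\theta_t(\omega,X):=(\eta_t,X(t+\cdot)-X(t))$ preserve $\bP$
and are ergodic.
\end{enumerate}
\end{lemma}

For $u\in\cV$, sum $u$ along the edges crossed by the walk and subtract the
compensator:
\begin{equation}\label{M}
M^u(t):=\sum_{\substack{0<r\le t\\ \Delta X(r)\ne0}}u_{\Delta X(r)}(\eta_{r-})
-\int_0^t\sum_k(p_ku_k)(\eta_r)\,dr ,
\end{equation}
where $\Delta X(r):=X(r)-X(r-)$.

\begin{lemma}[Martingales]\label{lem:mart}
Assume \eqref{A1} and let $u\in\cV$. Under $\bP$, the process $M^u$ has
stationary ergodic increments and $\bE|M^u(t)|^2=t\norm u^2$. For $\pi$-a.e.\
$\omega$, under $\bP_\omega$, it is a square integrable martingale and
$N^{-1/2}M^u(N\cdot)$ converges in law in $D([0,1])$ to a Brownian motion with
covariance $\Sigma(u)$.
\end{lemma}

The rates $p^*$ are bistochastic and have the same conductances as $p$. So both
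lemmas also hold for $p^*$, with the same space $\cV$.

\section{Diffusive bound}\label{s:bound}

\begin{proposition}[Diffusive upper bound]\label{prop:upper}
Assume \eqref{A1} and \eqref{A3}. Then $\bE|X(T)|^2\le CT$ for all $T>0$, where
$C=(\norm\iota+\norm a)^2$.
\end{proposition}

\begin{proof}
Let $\hat M^a$ be the process \eqref{M} for the field $a$, the rates $p^*$ and
the reversed walk $(\eta_T,\hat X)$. By Lemmas \ref{lem:reversal}(ii) and
\ref{lem:mart}, $\bE|\hat M^a(T)|^2=T\norm a^2$.

The reversed walk crosses the same edges as $X$, in the opposite direction. So
the sums over jumps in $M^a(T)$ and $\hat M^a(T)$ cancel, and by \eqref{drift}
\[
M^a(T)+\hat M^a(T)=-\int_0^T\sum_k\big((p_k+p^*_k)a_k\big)(\eta_r)\,dr
=-2\int_0^T\sum_kp_k(\eta_r)\,k\,dr .
\]
The last integral equals $X(T)-M^\iota(T)$. Thus
\begin{equation}\label{fb}
X(T)=M^\iota(T)-\tfrac12M^a(T)-\tfrac12\hat M^a(T),
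\end{equation}
and the claim follows from the triangle inequality in $L^2(\bP)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Harmonic coordinates}

\begin{proposition}[Existence of harmonic coordinates]\label{prop:harm}
Assume \eqref{A1} and \eqref{A3}. There is $w\in\cK$ such that
\begin{equation}\label{harm}
\sum_kp_k\,(k+w_k)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $0\le p_k\le2s_k$, we have
$\int p_k|u_k|\,d\pi\le2(\int s_k\,d\pi)^{1/2}\norm u$ for $u\in\cV$. By the
Riesz representation theorem there is therefore a linear map $g\mapsto\Phi g$,
from bounded functions into $\cK$, with
\[
\sprod{\Phi g}{u}=-2\int g\cdot\sum_kp_ku_k\,d\pi\qquad\text{for all }u\in\cK .
\]
By \eqref{energy}, $\sprod{\Phi g}{\nabla g}=\norm{\nabla g}^2$, and hence
$\norm{\nabla g}\le\norm{\Phi g}$. Consequently
$\Phi g\mapsto-\sprod{\nabla g}{a}$ is a well-defined linear functional on the
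range of $\Phi$, of norm at most $\norm a$. Extend it to the closure of the
range and apply the Riesz theorem again. This gives $w\in\cK$ with
$\sprod{\Phi g}{w}=-\sprod{\nabla g}{a}$ for all bounded $g$. By \eqref{parts}
and \eqref{drift}, this equation reads
\[
-2\int g\cdot\sum_kp_kw_k\,d\pi=2\int g\cdot\sum_kp_k\,k\,d\pi .
\]
As $g$ is arbitrary, \eqref{harm} follows.
\end{proof}

\subsection{Averaging over the starting point}

Let $B_R:=[-R,R]^d\cap\ZZ^d$ for integers $R\ge1$.

\begin{lemma}[Sublinearity in the mean]\label{lem:cocycle}
Assume \eqref{A1} and \eqref{A2}, and let $w\in\cK$. Then $\int w_k\,d\pi=0$,
and there is $\chi:\ZZ^d\times\Omega\to\RR^d$ such that
\begin{gather}
\chi(k,\omega)=w_k(\omega),\qquad
\chi(y,\omega)-\chi(x,\omega)=\chi(y-x,\tau_x\omega), \label{cocycle}\\
m(R):=\max_{x\in B_R}\int|\chi(x,\omega)|\,d\pi=o(R)
\qquad\text{as }R\to\infty. \label{sublinear}
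\end{gather}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\int|u_k|\,d\pi\le c\norm u$ for $u\in\cV$, where
$c^2:=\max_k\int s_k^{-1}d\pi$. Summing along a lattice path from $0$ to $x$, we
get for bounded $g$
\[
\int|g\circ\tau_x-g|\,d\pi\le c\,|x|_1\norm{\nabla g}.
\]
Choose bounded $g_n$ with $\nabla g_n\to w$ in $\cV$. Then
$\nabla_kg_n\to w_k$ in $\cL_1$, so $w_k$ has mean zero. Moreover
$g_n\circ\tau_x-g_n$ is Cauchy in $\cL_1$; call its limit $\chi(x,\cdot)$. The
identities \eqref{cocycle} pass to the limit. Applying the last display to
$g_j-g_n$ and letting $j\to\infty$ gives
\[
\int|\chi(x,\omega)|\,d\pi\le c\,|x|_1\norm{w-\nabla g_n}+2\norm{g_n}_\infty .
\]
So $\limsup_Rm(R)/R\le cd\norm{w-\nabla g_n}$ for every $n$, which proves
\eqref{sublinear}.
\end{proof}

The next lemma is the key step.

\begin{lemma}[Sublinearity along the walk]\label{lem:average}
In the setting of Lemma \ref{lem:cocycle}, for all $t\ge0$ and $R\ge1$,
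\[
\bE\big(|\chi(X(t),\omega)|\,\one(X(t)\in B_R)\big)\le2^{d+1}\,m(2R).
\]
\end{lemma}

\begin{proof}
Call the left side $I$. For any $x\in\ZZ^d$, replacing $\omega$ by
$\tau_x\omega$ and using \eqref{cocycle} gives
\[
I=\int\sum_{y\in x+B_R}P^\omega_t(x,y)\,|\chi(y,\omega)-\chi(x,\omega)|\,d\pi .
\]
Sum this over $x\in B_R$. All the points $x,y$ that occur lie in $B_{2R}$, so
\[
|B_R|\,I\le\int\sum_{x,y\in B_{2R}}P^\omega_t(x,y)
\big(|\chi(x,\omega)|+|\chi(y,\omega)|\big)\,d\pi
\le2\,|B_{2R}|\,m(2R),
\]
because both the rows and the columns of $P_t^\omega$ sum to $1$. Finally,
$|B_{2R}|\le2^d|B_R|$.
\end{proof}

\subsection{Conclusion of the proof}

Take $w$ from Proposition \ref{prop:harm} and $\chi$ from Lemma
\ref{lem:cocycle}, and set
\[
Y(t):=X(t)+\chi(X(t),\omega),\qquad Z(t):=-\chi(X(t),\omega).
\]

\emph{Part (i).}
By \eqref{cocycle}, $Y(0)=0$, and $Y$ jumps by $k+w_k(\tau_x\omega)$ when the
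walk jumps from $x$ to $x+k$. By \eqref{harm}, the integral in \eqref{M}
vanishes for $u=\iota+w$. Hence $Y=M^{\iota+w}$, and Lemma \ref{lem:mart}
applies with the finite matrix $\sigma^2:=\Sigma(\iota+w)$. Since $w_k$ has mean
zero, Cauchy--Schwarz and \eqref{A2} give, for $e\in\RR^d\setminus\{0\}$,
\[
e\cdot\sigma^2e=\sum_k\int s_k\,\big(e\cdot(k+w_k)\big)^2d\pi
\ge\sum_k\frac{(e\cdot k)^2}{\int s_k^{-1}\,d\pi}>0 .
\]

\emph{Part (ii).}
Fix $\delta,K>0$ and let $R=\lceil K\sqrt T\rceil$. By Markov's inequality,
Proposition \ref{prop:upper} and Lemma \ref{lem:average},
\begin{align*}
\bP\big(|Z(T)|>\delta\sqrt T\big)
&\le\bP\big(X(T)\notin B_R\big)
+\frac{\bE\big(|Z(T)|\,\one(X(T)\in B_R)\big)}{\delta\sqrt T}\\
&\le\frac C{K^2}+\frac{2^{d+1}m(2R)}{\delta\sqrt T}.
\end{align*}
By \eqref{sublinear}, the last term tends to $0$ as $T\to\infty$. Letting then
$K\to\infty$, we find that $T^{-1/2}Z(T)\to0$ in $\bP$-probability. This gives
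(ii) for $t>0$, and $Z(0)=0$. Theorem \ref{thm:main} is proved. \qed

\subsection{Bonus: stronger convergence and uniqueness}

The following complements are not needed for Theorem \ref{thm:main}.

\begin{corollary}\label{cor:bonus}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Then, as $T\to\infty$,
\[
T^{-1}\bE|Z(T)|^2\to0,\qquad
T^{-1/2}\sup_{t\le T}|Z(t)|\to0\quad\text{in $\bP$-probability}.
\]
Moreover, the solution $w\in\cK$ of \eqref{harm} is unique.
\end{corollary}

\begin{proof}
Repeat the derivation of \eqref{fb} using only the jumps of $X$ in $[0,t]$, and
subtract $Y=M^{\iota+w}$. With $\hat M^a(0-):=0$, this gives
\[
Z(t)=-M^{w+a/2}(t)-\tfrac12\big(\hat M^a(T)-\hat M^a((T-t)-)\big),
\qquad0\le t\le T .
\]
By Lemma \ref{lem:mart}, each of the two diffusively rescaled martingales
converges in law under $\bP$ to a Brownian motion, and at time $T$ it has the
same second moment as its limit. So $T^{-1}|Z(T)|^2$ is uniformly integrable
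along any sequence $T\to\infty$, and Theorem \ref{thm:main}(ii) gives the first
claim. Since the limits are continuous, we also have for every $\delta>0$
\[
\lim_{n\to\infty}\limsup_{T\to\infty}
\bP\Big(\sup_{t,t'\le T,\ |t-t'|\le T/n}|Z(t)-Z(t')|>\delta\sqrt T\Big)=0 .
\]
Together with Theorem \ref{thm:main}(ii) at the times $jT/n$, $1\le j\le n$,
this gives the second claim.

If $w'\in\cK$ also solves \eqref{harm}, the proof of Theorem \ref{thm:main}
applies to it and yields an error term $Z'$. Then $M^{w-w'}(T)=Z'(T)-Z(T)$ is
$o(\sqrt T)$ in probability. By Lemma \ref{lem:mart}, $\Sigma(w-w')=0$, that is,
$w=w'$.
\end{proof}

\section*{Appendix: Proofs of the two standard facts}

\begin{proof}[Proof of Lemma \ref{lem:reversal}]
Let $q:=\sum_kp_k=\sum_kp_k^*$. For the moment, kill both walks at explosion.
Consider a path $\gamma$ on $[0,T]$ that visits $x_0,\dots,x_n$ in this order.
For the walk started at $x_0$, its probability density with respect to the jump
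times is
\[
\prod_{i=1}^np_{x_i-x_{i-1}}(\tau_{x_{i-1}}\omega)\,
\exp\Big(-\int_0^Tq(\tau_{\gamma(r)}\omega)\,dr\Big).
\]
Since $p_{y-x}(\tau_x\omega)=p^*_{x-y}(\tau_y\omega)$, this is also the density
of the reversed path for the $p^*$-walk started at $x_n$. In particular
$P^\omega_t(x,y)=P^{*\omega}_t(y,x)$, so the columns of $P_t^\omega$ sum to at
most $1$.

(i) By translation invariance, the annealed expected number of jumps up to time
$T$ is
\begin{align*}
\int_0^T\!\!\int\sum_yP^\omega_t(0,y)\,q(\tau_y\omega)\,d\pi\,dt
&=\int_0^T\!\!\int q(\omega)\sum_yP^\omega_t(-y,0)\,d\pi\,dt\\
&\le T\int q\,d\pi<\infty .
\end{align*}
So for $\pi$-a.e.\ $\omega$ there is no explosion from $0$, and hence none from
any starting point. The same holds for $p^*$. Thus both the rows and the columns
sum to $1$.

(ii) For measurable $F\ge0$ and $y\in\ZZ^d$, the equality of path densities
gives
\[
\bE_\omega\big(F(\tau_y\omega,\hat X)\,\one(X(T)=y)\big)
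=\bE^*_{\tau_y\omega}\big(F(\tau_y\omega,X|_{[0,T]})\,\one(X(T)=-y)\big).
\]
Integrate with respect to $\pi$, which is $\tau_y$-invariant, and sum over $y$.

(iii) By (ii), $\eta_t$ has law $\pi$. By the Markov property, $\theta_t$
therefore preserves $\bP$. Let $F(\omega,X)$ be bounded and invariant under all
$\theta_t$, and put $f(\omega):=\bE_\omega F$. Then
$f(\eta_t)=\bE\big(F\mid\omega,X|_{[0,t]}\big)$ is a martingale with constant
second moment. Hence $f(\eta_t)=f(\omega)$ a.s., and letting $t\to\infty$ gives
$F=f(\omega)$ a.s. It also follows that $f(\tau_k\omega)=f(\omega)$ a.e.\ on
$\{p_k>0\}$, because there $P_t^\omega(0,k)>0$. Since
$p_k(\omega)+p_{-k}(\tau_k\omega)>0$, the function $f$ is translation invariant,
hence constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
We use the martingale invariance principle in the following form
\cite[\S VIII.3]{JS03}. Let $M_N$ be square integrable $\RR^d$-valued
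martingales started at $0$. Suppose that for all $t,\varepsilon>0$, in
probability, the predictable bracket $\langle M_N\rangle(t)$ tends to $t\Sigma$
for a deterministic matrix $\Sigma$, and the compensator of
$\sum_{r\le t}|\Delta M_N(r)|^2\,\one(|\Delta M_N(r)|>\varepsilon)$ tends to
$0$. Then $M_N$ converges in law to a Brownian motion with covariance $\Sigma$.

Under $\bP_\omega$, $M^u$ is a compensated sum of jumps. Stopping at the $n$-th
jump shows that it is a locally square integrable martingale, with
\[
\langle M^u\rangle(t)=\int_0^t\sum_k(p_k\,u_k\otimes u_k)(\eta_r)\,dr .
\]
By stationarity and \eqref{cov}, this bracket has annealed mean $t\Sigma(u)$. So
for $\pi$-a.e.\ $\omega$ its quenched mean is finite for all $t$, and $M^u$ is a
square integrable martingale. Taking the trace gives
$\bE|M^u(t)|^2=t\norm u^2$. The increments are stationary and ergodic by Lemma
\ref{lem:reversal}(iii), since $M^u(t+r)-M^u(t)=M^u(r)\circ\theta_t$.

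By Birkhoff's theorem, the following limits hold $\bP$-a.s., and hence
$\bP_\omega$-a.s.\ for $\pi$-a.e.\ $\omega$. First,
$N^{-1}\langle M^u\rangle(Nt)\to t\Sigma(u)$ for all $t$. Second, for all $t$
and every integer $K$,
\[
\frac1N\int_0^{Nt}\sum_k\big(p_k|u_k|^2\one(|u_k|>K)\big)(\eta_r)\,dr
\to t\sum_k\int p_k|u_k|^2\one(|u_k|>K)\,d\pi .
\]
The right side tends to $0$ as $K\to\infty$. Once $\varepsilon\sqrt N\ge K$, the
left side bounds the compensator in the second hypothesis for
$M_N=N^{-1/2}M^u(N\cdot)$. So both hypotheses hold under $\bP_\omega$.
\end{proof}

\end{document}
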